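\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cL{{\mathcal L}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\fl#1{\left\lfloor#1\right\rfloor}
\def\rf#1{\left\lceil#1\right\rceil}

\begin{document}

\title[Primitive Roots with Restricted Digits]
{On Primitive Roots with Restricted Digits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a set of integers below a prime $p$, defined by confining
every digit to a block of sufficiently many consecutive values, contains
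primitive roots modulo $p$ once it has $p^{1/4+\varepsilon}$ elements.
This replaces the exponent $1/2$ by the exponent of Burgess's theorem for
intervals, and holds for all translates and dilates of the set. We also
show that in every sufficiently large base there is a palindromic
primitive root of size at most $p^{1/2+\varepsilon}$. The proofs use
amplification by integers with boundedly many nonzero digits and the
Szemer\'edi--Trotter theorem over prime fields.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and earlier results}
Let $p$ be a prime. For integers $g\ge D\ge 2$ and $n\ge 1$, we consider
the Cantor set
$$
\cC_g(D,n)=\Bigl\{\sum_{j=0}^{n-1}d_jg^j:~0\le d_j<D\Bigr\}
$$
and its palindromic counterpart
$$
\cP_g(D,n)=\Bigl\{\sum_{|j|<n}d_{|j|}\,g^{n-1+j}:~0\le d_j<D\Bigr\}.
$$
Each has $D^n$ elements. Assuming that these are all less than $p$, we ask
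how large $D^n$ has to be before the set must contain a primitive root
modulo $p$.

For $D=g$ the first set is an interval. By a theorem of
Burgess~\cite{Bur}, every interval of length $p^{1/4+\varepsilon}$
contains a primitive root when $p$ is large. The zero-free half-plane
of~\cite{OAI} gives much more for intervals starting at the origin, but
$1/4$ remains the best known exponent for an arbitrary interval.

For $D<g$, the study of quadratic non-residues and primitive roots with
restricted digits was taken up by Banks, Conflitti and
Shparlinski~\cite{BCS}; see also Dietmann, Elsholtz and
Shparlinski~\cite{DES}. Splitting the digits into two groups turns a
character sum over either set into a double sum. Karatsuba's
bound~\cite{Kar} for such sums then produces primitive roots provided that
\begin{equation}
\label{eq:half}
D^n\ge p^{1/2+\varepsilon}.
\end{equation}
As far as we know, for a fixed base $g>D$ this has been the best available
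range. There are only $O_g(p^{1/2})$ palindromes less than $p$,
so~\eqref{eq:half} does not show that any of them is a primitive root.

Several results go below the square root for sets with additive structure.
Chang~\cite{Cha} reaches the exponent $2/5$ for generalised arithmetic
progressions of fixed rank, and Alsetri and Shao~\cite{AlSh} reach $1/4$
in rank two. Sets of small doubling are treated
in~\cite{Cha,SchShk,ShkVol}. These results do not cover our sets when $g$
is fixed, because the rank $n$ then has order $\log p$, the side length
$D$ is bounded, and the doubling constant can be a power of $p$.
Very recently, Cochrane~\cite{Coc} has proved that a nontrivial character
cannot be constant on the sum of two sets of size at least $10p^{2/5}$.
For large $D$ this gives quadratic non-residues in our sets when
$D^n\ge p^{2/5+\varepsilon}$, although it does not give primitive roots.

Here we obtain the exponent $1/4$ for primitive roots, and hence also for
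non-residues, whenever $D$ exceeds a constant depending only on
$\varepsilon$. We count the primitive roots only up to a small power, and
we do not obtain cancellation in character sums over the whole set; see
Section~\ref{sec:comments}.

\subsection{General notation}
We write $\F_p$ for the field of residues modulo $p$. The notation
$U\ll V$, $V\gg U$ and $U=O(V)$ means that $|U|\le cV$ for a constant
$c>0$, which is absolute unless a subscript indicates otherwise. In
particular, it never depends on the integer parameter $\nu$. The sizes of
sets $\cX,\cY,\cT$ are denoted by $X,Y,T$. Multiplicative characters are
extended by $\chi(0)=0$.

\subsection{Main results}
Our main result is uniform in the base.

\begin{theorem}
\label{thm:main}
For every $\varepsilon>0$ there are $D_0$ and $p_0$, depending only on
$\varepsilon$, with the following property. Let $p\ge p_0$ be prime, let
$g\ge D\ge D_0$, and suppose that
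\begin{equation}
\label{eq:quarter}
D^n\ge p^{1/4+\varepsilon}.
\end{equation}
Assume that
\begin{itemize}
\item either $\cS=\cC_g(D,n)$ and $g^n<p$;
\item or $\cS=\cP_g(D,n)$ and $g^{2n-1}<p$.
\end{itemize}
Then for any $a\in\F_p^*$ and $b\in\F_p$ there are at least
$D^{(1-\varepsilon)n}$ elements $s\in\cS$ for which $as+b$ is a primitive
root modulo $p$.
\end{theorem}

The case $D=g$ includes arbitrary intervals. Thus the exponent
in~\eqref{eq:quarter} cannot be lowered without improving Burgess's bound
for the gaps between primitive roots. For a fixed base we have the
following two consequences.

\begin{cor}
\label{cor:digits}
Let $\varepsilon>0$ and $g\ge g_0(\varepsilon)$, and suppose that
$\cD\subseteq\{0,\ldots,g-1\}$ contains an arithmetic progression with at
least $g^{1/4+\varepsilon}$ terms. Then every sufficiently large prime $p$
has a primitive root in $[1,p-1]$ all of whose digits in base $g$ belong
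to $\cD$.
\end{cor}

\begin{cor}
\label{cor:pal}
Let $\varepsilon>0$ and $g\ge g_0(\varepsilon)$. Then every sufficiently
large prime $p$ has a primitive root in $[1,p^{1/2+\varepsilon}]$ which is
a palindrome in base $g$.
\end{cor}

The analytic input is a bound for the sums
$$
W_\chi(\cX,\cY,\cT)=\sum_{x\in\cX}\sum_{y\in\cY}\sum_{t\in\cT}\chi(x+ty).
$$

\begin{theorem}
\label{thm:W}
Let $\cX,\cT\subseteq\F_p$ and $\cY\subseteq\F_p^*$ be nonempty sets with
$Y\le X$, and put
\begin{equation}
\label{eq:K}
K=\frac{|\cX+\cX|\,|\cY+\cY|}{XY},\qquad
\Delta=\frac Kp+\frac{K^2\log p}{XY}.
\end{equation}
For any nontrivial multiplicative character $\chi$ of $\F_p$ and any
integer $\nu\ge1$, we have
$$
W_\chi(\cX,\cY,\cT)\ll XYT\,\Delta^{1/(2\nu)}
\left(\nu p^{1/(2\nu)}T^{-1/2}+p^{1/(4\nu)}\right).
$$
\end{theorem}

If $\Delta\le p^{-1/2-\varepsilon}$, this saves any given power of
$\log p$ once $T$ is a sufficiently large power of $\log p$. Such a saving
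is enough to detect primitive roots. We therefore need sets $\cX$ and
$\cY$, almost as large as $\cS$, and a set $\cT$ of polylogarithmic size,
such that every $x+ty$ lies in $\cS$.

Burgess's choice $\cT=\{1,\ldots,T\}$ multiplies the digits of $y$ by
numbers as large as $T$. In a fixed base this permits only bounded $T$.
We instead take multipliers with a bounded number of small nonzero digits,
placed in arbitrary positions. Multiplication by such a number adds a few
shifted copies of the digit string of $y$, so the digits stay small, while
the choice of positions supplies as many multipliers as we need.

\section{Preliminaries}

\subsection{Background from incidence geometry}
We use the Szemer\'edi--Trotter theorem over $\F_p$, due to
Lewko~\cite{Lew}; see also Miao and Xie~\cite{MiXi}.

\begin{lemma}
\label{lem:ST}
The number of incidences between $M$ points and $L$ lines in $\F_p^2$ is
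$$
O\left((ML)^{2/3}+M+L+ML/p\right).
$$
\end{lemma}

For $\cX\subseteq\F_p$, $\cY\subseteq\F_p^*$ and $\lambda\in\F_p$, let
$N(\lambda)$ count the pairs $(x,y)\in\cX\times\cY$ with $x=\lambda y$.
We bound its second moment by adapting an argument of Elekes and
Ruzsa~\cite{ElRu}.

\begin{lemma}
\label{lem:energy}
If $1\le Y\le X$ and $\Delta$ is given by~\eqref{eq:K}, then
$$
\sum_{\lambda\in\F_p}N(\lambda)^2\ll (XY)^2\Delta.
$$
\end{lemma}

\begin{proof}
Let $\cQ=(\cY+\cY)\times(\cX+\cX)$ and $M=|\cQ|=KXY$. Put
$\tau_0=c_0(1+M/p)$, where $c_0$ is a sufficiently large absolute
constant. Note that $N(\lambda)\le Y\le M^{1/2}$ for every $\lambda$.

For $\tau_0\le\tau\le M^{1/2}$, let
$\Lambda_\tau=\{\lambda:~N(\lambda)\ge\tau\}$. Let $\cL$ be the set of
lines which meet $\cY\times\cX$ and have slope in $\Lambda_\tau$, and let
$L=|\cL|$. The line of slope $\lambda$ through
$(y_0,x_0)\in\cY\times\cX$ contains $(y_0+y,x_0+x)$ whenever
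$x=\lambda y$. Hence each line of $\cL$ contains at least $\tau$ points
of $\cQ$, and Lemma~\ref{lem:ST} gives
$$
\tau L\ll (ML)^{2/3}+M+L(1+M/p).
$$
By the choice of $\tau_0$, the last term can be absorbed on the left.
Therefore
$$
L\ll M^2\tau^{-3}+M\tau^{-1}\ll M^2\tau^{-3}.
$$
On the other hand, each of the $XY\le M$ points of $\cY\times\cX$ lies on
$|\Lambda_\tau|$ lines of $\cL$. A second application of
Lemma~\ref{lem:ST} yields
$$
XY|\Lambda_\tau|\ll (ML)^{2/3}+M+\tau L\ll M^2\tau^{-2}.
$$
Thus each dyadic range $\tau\le N(\lambda)<2\tau$ with $\tau\ge\tau_0$
contributes $O(K^2XY)$ to the second moment, and there are $O(\log p)$
such ranges. Since $\sum_\lambda N(\lambda)=XY$, the values
$N(\lambda)<\tau_0$ contribute at most
$$
\tau_0XY\ll XY+K(XY)^2/p.
$$
As $K\ge1$, this completes the proof.
\end{proof}

\subsection{Moments of character sums}
The next estimate is of a type introduced by Davenport and
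Erd\H os~\cite{DavErd}. We include the proof because we need the
dependence on $\nu$.

\begin{lemma}
\label{lem:moment}
For any $\cT\subseteq\F_p$, any nontrivial multiplicative character $\chi$
and any integer $\nu\ge1$, we have
$$
\sum_{\lambda\in\F_p}\Bigl|\sum_{t\in\cT}\chi(\lambda+t)\Bigr|^{2\nu}
\le \nu^{2\nu}T^\nu p+2\nu T^{2\nu}p^{1/2}.
$$
\end{lemma}

\begin{proof}
The left side is the sum over $(t_1,\ldots,t_{2\nu})\in\cT^{2\nu}$ of
$$
\sum_{\lambda\in\F_p}\prod_{i=1}^{\nu}
\chi(\lambda+t_i)\overline\chi(\lambda+t_{\nu+i}).
$$
If some value occurs exactly once in the tuple, the Weil
bound~\cite[Theorem~11.23]{IwKow} shows that this sum has modulus at most
$2\nu p^{1/2}$. Every other tuple takes at most $\nu$ distinct values.
There are at most $T^\nu\nu^{2\nu}$ of these, and each contributes at
most $p$.
\end{proof}

\subsection{A sieve bound}
We also need Iwaniec's shifted sieve~\cite{Iwa}, in the form given by
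Shoup~\cite[Proposition~2.1]{Sho}.

\begin{lemma}
\label{lem:sieve}
Let $\Gamma$ be a finite set, let $U\colon\Gamma\to\Z$, and let $Q$ be a
product of $r\ge1$ distinct primes. Suppose that
$$
\left|\#\{\gamma\in\Gamma:~d\mid U(\gamma)\}-\frac{|\Gamma|}{d}\right|\le B
$$
for every $d\mid Q$. Then
$$
\#\{\gamma\in\Gamma:~\gcd(U(\gamma),Q)=1\}
\ge \frac{c_1|\Gamma|}{(1+\log r)^2}-c_2r^2B,
$$
where $c_1,c_2>0$ are absolute constants.
\end{lemma}

\section{Proof of Theorem~\ref{thm:W}}

Since $\chi(x+ty)=\chi(y)\chi(x/y+t)$, we have
$$
|W_\chi(\cX,\cY,\cT)|\le\sum_{\lambda\in\F_p}N(\lambda)
\Bigl|\sum_{t\in\cT}\chi(\lambda+t)\Bigr|.
$$
We now apply H\"older's inequality as in~\cite{Bur}, with the second
moment of the multiplicities controlled by an incidence theorem, as
in~\cite{ShkShp,ShkVol}. Using $\sum_\lambda N(\lambda)=XY$, we get
$$
|W_\chi(\cX,\cY,\cT)|^{2\nu}\le (XY)^{2\nu-2}
\sum_{\lambda\in\F_p}N(\lambda)^2\cdot
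\sum_{\lambda\in\F_p}\Bigl|\sum_{t\in\cT}\chi(\lambda+t)\Bigr|^{2\nu}.
$$
By Lemmas~\ref{lem:energy} and~\ref{lem:moment},
$$
|W_\chi(\cX,\cY,\cT)|^{2\nu}\ll (XYT)^{2\nu}\Delta
\left(\nu^{2\nu}T^{-\nu}p+2\nu p^{1/2}\right).
$$
It remains to take roots of order $2\nu$ and note that
$(2\nu)^{1/(2\nu)}\le2$.

\section{Proof of Theorem~\ref{thm:main}}

Decreasing $\varepsilon$ only strengthens the statement, so we assume that
$\varepsilon\le1/4$. We put
$$
\delta=\varepsilon/10,\qquad w=\rf{8+4/\varepsilon},
$$
and take $D$ and $p$ sufficiently large in terms of $\varepsilon$.

\subsection{Digit strings as polynomials}
We treat the two kinds of sets together. Let $Z$ be an indeterminate, put
$e_0=1$, and for $j\ge1$ put
$$
e_j=\begin{cases}
Z^j,&\text{if }\cS=\cC_g(D,n),\\
Z^j+Z^{-j},&\text{if }\cS=\cP_g(D,n).
\end{cases}
$$
Let $V_m$ be the $\Z$-span of $e_0,\ldots,e_{m-1}$. In both cases the
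coordinate of $f\in V_m$ at $e_j$ is the coefficient of $Z^j$ in $f$, and
\begin{equation}
\label{eq:product}
V_{k+1}\cdot V_{n-k}\subseteq V_n,\qquad 0\le k<n.
\end{equation}
Let $\cS_0$ be the set of $f\in V_n$ with all coordinates in $[0,D)$. Then
$$
\cS=\{\kappa f(g):~f\in\cS_0\},
$$
where $\kappa=1$ in the first case and $\kappa=g^{n-1}$ in the second.

Since $g<p$, evaluation at $g$ defines a ring homomorphism
$\Z[Z,Z^{-1}]\to\F_p$. It is injective on the set of $f\in V_n$ with all
coordinates in $[0,g)$. Indeed, for such $f$ the number $\kappa f(g)$ is an
integer in $[0,p)$ whose digits in base $g$ determine $f$.

\subsection{Construction of the three sets}
We define
$$
k=\fl{\delta n},\qquad H=\fl{D^{\delta/w}},\qquad
E=\fl{D^{1-\delta}/4},\qquad F=\rf{D/2},
$$
and
\begin{align*}
\cX_0&=\Bigl\{\sum_{j=0}^{n-1}x_je_j:~0\le x_j<F\Bigr\},\\
\cY_0&=\Bigl\{\sum_{j=0}^{n-k-1}y_je_j:~1\le y_j\le E\Bigr\},\\
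\cT_0&=\Bigl\{\sum_{h=0}^{w-1}c_hH^he_{i_h}:~
1\le c_h<H,\ 0\le i_h\le k\Bigr\},
\end{align*}
where all parameters are integers.

The coefficients of a Laurent polynomial $t\in\cT_0$ are nonnegative and
have sum at most $2(H^w-1)\le2D^\delta$. Hence, by~\eqref{eq:product}, for
$y\in\cY_0$ the product $ty$ lies in $V_n$ and has coordinates between $0$
and $2D^\delta E\le D/2$. Since $F-1<D/2$, we obtain
\begin{equation}
\label{eq:inclusion}
x+ty\in\cS_0\qquad\text{for all }x\in\cX_0,\ y\in\cY_0,\ t\in\cT_0.
\end{equation}

The coordinate of $t\in\cT_0$ at $e_i$ is
$$
\sum_{h:\,i_h=i}c_hH^h<H^w<g.
$$
Every $c_h$ is nonzero, so the expansions of these coordinates in base $H$
determine all the pairs $(c_h,i_h)$. Thus
$$
|\cT_0|=\left((H-1)(k+1)\right)^w.
$$

We now pass to the following subsets of $\F_p$:
\begin{gather*}
\cX=\{a\kappa x(g)+b:~x\in\cX_0\},\qquad
\cY=\{a\kappa y(g):~y\in\cY_0\},\\
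\cT=\{t(g):~t\in\cT_0\}.
\end{gather*}
By the injectivity noted above, they have the same sizes as $\cX_0$,
$\cY_0$ and $\cT_0$, and $0\notin\cY$. From~\eqref{eq:inclusion} we get
\begin{equation}
\label{eq:inclusion p}
x+ty\in a\cS+b\qquad\text{for all }x\in\cX,\ y\in\cY,\ t\in\cT.
\end{equation}

For large $D$ we have $F\ge D^{1-\delta}$ and $F\ge E\ge D^{1-2\delta}$.
Hence $Y\le X$ and
\begin{equation}
\label{eq:XY}
X=F^n\ge D^{(1-\delta)n},\qquad Y=E^{n-k}\ge D^{(1-3\delta)n}.
\end{equation}
Also $\delta(H-1)\ge4\log D$ for large $D$, so~\eqref{eq:quarter} implies
that
$$
(H-1)(k+1)\ge\delta(H-1)n\ge4n\log D\ge\log p.
$$
Therefore
\begin{equation}
\label{eq:T}
T\ge(\log p)^w.
\end{equation}

\subsection{Bound on $W_\chi(\cX,\cY,\cT)$}
Adding coordinate by coordinate, we see that
$$
|\cX+\cX|\le(2F)^n,\qquad |\cY+\cY|\le(2E)^{n-k}.
$$
Thus $K\le4^n$ in~\eqref{eq:K}, and for large $D$ we have
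$K^2\le D^{\delta n}\le p^\delta$. Together with~\eqref{eq:XY}
and~\eqref{eq:quarter}, this gives
$$
\Delta\le p^{\delta-1}+D^{-(2-5\delta)n}\log p
\le p^{\delta-1}+p^{-(2-\varepsilon/2)(1/4+\varepsilon)}\log p.
$$
For $\varepsilon\le1/4$ we have
$(2-\varepsilon/2)(1/4+\varepsilon)\ge1/2+7\varepsilon/4$. Hence
$\Delta\le p^{-1/2-\varepsilon}$ for large $p$. By Theorem~\ref{thm:W},
for any nontrivial $\chi$,
\begin{equation}
\label{eq:W nu}
W_\chi(\cX,\cY,\cT)\ll XYT
\left(\nu p^{1/(4\nu)}T^{-1/2}+p^{-\varepsilon/(2\nu)}\right).
\end{equation}
We choose
$$
\nu=\fl{\frac{\varepsilon\log p}{6\log\log p}}.
$$
For large $p$ we have $\varepsilon\log p/(8\log\log p)\le\nu\le\log p$,
and so
$$
p^{-\varepsilon/(2\nu)}\le(\log p)^{-3},\qquad
\nu p^{1/(4\nu)}\le(\log p)^{1+2/\varepsilon}.
$$
By~\eqref{eq:T} we have $T^{1/2}\ge(\log p)^{4+2/\varepsilon}$.
Thus~\eqref{eq:W nu} becomes
\begin{equation}
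\label{eq:W final}
W_\chi(\cX,\cY,\cT)\ll\frac{XYT}{(\log p)^3},
\end{equation}
uniformly over the nontrivial characters $\chi$.

\subsection{Counting primitive roots}
Let $\Gamma$ be the set of triples $(x,y,t)\in\cX\times\cY\times\cT$ with
$x+ty\ne0$. Then
$$
|\Gamma|\ge(X-1)YT\ge XYT/2.
$$
Let $U(x,y,t)\in[0,p-2]$ be the discrete logarithm of $x+ty$ with respect
to a fixed generator of $\F_p^*$. For $d\mid p-1$, summing over the $d$
characters of order dividing $d$ and using~\eqref{eq:W final}, we find that
$$
\#\{\gamma\in\Gamma:~d\mid U(\gamma)\}
=\frac1d\sum_{\chi^d=\chi_0}W_\chi(\cX,\cY,\cT)
=\frac{|\Gamma|}d+O\left(\frac{XYT}{(\log p)^3}\right),
$$
where $\chi_0$ is the trivial character.

We apply Lemma~\ref{lem:sieve} with $Q$ equal to the product of the primes
dividing $p-1$, so that $r\ll\log p$. The term $c_2r^2B$ is then
$O(XYT/\log p)$. It follows that the number of triples for which $x+ty$ is
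a primitive root is
$$
\gg\frac{XYT}{(\log\log p)^2}.
$$
An element of $\F_p$ has at most $YT$ representations as $x+ty$. Hence,
by~\eqref{eq:inclusion p} and~\eqref{eq:XY}, the number of primitive roots
in $a\cS+b$ is
$$
\gg\frac{X}{(\log\log p)^2}\ge\frac{D^{(1-\delta)n}}{(\log\log p)^2}.
$$
Since $D^{(\varepsilon-\delta)n}\ge p^{\varepsilon/5}$, this number is at
least $D^{(1-\varepsilon)n}$ for large $p$, as required.

\section{Proofs of the corollaries}

In both proofs we may assume that $\varepsilon\le1/4$.

\subsection{Proof of Corollary~\ref{cor:digits}}
Suppose that $\cD$ contains $u+vd$ for $0\le d<D$, where
$D\ge g^{1/4+\varepsilon}$ and $1\le v<g$. Let $n$ be the largest integer
with $g^n<p$. For large $p$,
$$
D^n\ge(p/g)^{1/4+\varepsilon}\ge p^{1/4+\varepsilon/2}.
$$
We apply Theorem~\ref{thm:main}, with $\varepsilon/2$ in place of
$\varepsilon$, to $\cS=\cC_g(D,n)$, $a=v$ and $b=u(g^n-1)/(g-1)$. Every
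integer $as+b$ with $s\in\cS$ is less than $g^n$ and has all its digits
in $\cD$.

\subsection{Proof of Corollary~\ref{cor:pal}}
Let $D=g-1$, and let $n$ be the least integer with
$D^n\ge p^{1/4+\varepsilon/4}$. If $g$ is large in terms of $\varepsilon$,
and $p$ is large in terms of $g$ and $\varepsilon$, then
$$
g^{2n-1}\le g\,p^{(1/2+\varepsilon/2)\log g/\log(g-1)}
\le p^{1/2+\varepsilon}<p.
$$
We apply Theorem~\ref{thm:main}, with $\varepsilon/4$ in place of
$\varepsilon$, to $\cS=\cP_g(D,n)$, $a=1$ and $b=(g^{2n-1}-1)/(g-1)$. Every
integer $s+b$ with $s\in\cS$ is a palindrome with exactly $2n-1$ digits,
all of them nonzero.

\section{Comments}
\label{sec:comments}

The bound~\eqref{eq:W final} concerns the elements of $\cS$ weighted by
their number of representations as $x+ty$. For a fixed base these weights
are far from uniform, so the argument does not show that
$$
\sum_{s\in\cS}\chi(as+b)=o(D^n)
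$$
in the range~\eqref{eq:quarter}. We leave this as an open question.

The condition $D\ge D_0(\varepsilon)$ has two roles. It leaves room in each
digit for the product $ty$, and it makes the factor $K^2\le16^n$
negligible. In particular, we do not treat the digit set $\{0,1\}$, or
binary and decimal palindromes.

Theorem~\ref{thm:main} does apply to binary expansions if $g$ and $D$ are
powers of $2$. Divide the bits of an integer below $p$ into consecutive
blocks of a fixed, sufficiently large length, leaving the incomplete top
block equal to zero. One may then prescribe arbitrarily the leading bits of
every block, up to a proportion $3/4-\varepsilon$ of its length, and still
obtain a primitive root modulo any large $p$. The proof relies on the
periodicity of the free positions, since shifting them by whole blocks must
again give free positions. It would be interesting to obtain the same
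proportion when the prescribed positions are arbitrary, as in~\cite{DES}.

\end{document}
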